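\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ra}{\rightarrow}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}
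\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\rig}{\mathrm{rig}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Change of weights in families for locally analytic\\ representations of $\GL_2(\Q_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi(D)$ be the locally analytic representation of $\GL_2(\Q_p)$ attached to a $(\varphi,\Gamma)$-module $D$ of rank $2$. For transversal families $D$, such as the universal deformation of an irreducible Galois representation, we show that $\pi(D)^*\otimes\Sym^k$ is, up to twist, the cohomology of the family $\pi(D')^*$ over the scheme of submodules $D'\subset D$ of colength $k$. For an arbitrary single $D$, we determine all generalized eigenspaces of the Casimir operator on this tensor product.
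\end{abstract}

\tableofcontents

\section{Introduction and notation}

Let $E$ be a finite extension of $\Q_p$, enlarged whenever necessary, and put $G:=\GL_2(\Q_p)$ and $V_k:=\Sym^kE^2$ for $k\geq1$. Let $D$ be a $(\varphi,\Gamma)$-module of rank $2$ over the Robba ring $\cR_E$, and write $\wedge^2D\cong\cR_E(\delta_D\varepsilon)$. For indecomposable $D$, Colmez \cite{Colm16} extends $D$ to a $G$-equivariant sheaf on $\bP^1(\Q_p)$. Its global sections contain the locally analytic representation $\pi(D)$ as a quotient:
\[
0\ra\Lambda(D)\ra D\boxtimes\bP^1\ra\pi(D)\ra0,\qquad \Lambda(D)\cong\pi(D)^*\otimes_E\delta_D\circ\det .
\]
Ding \cite{Ding} identified certain eigenspaces of the Casimir operator $\fc$ on $\Lambda(D)\otimes_EV_k$ with $\Lambda(D')$, for submodules $D'\subset D$. In this note we give one formula for the whole tensor product, valid in families.

We use two conventions. First, we normalize the sheaf by requiring that the centre act by $\delta_D$ and that $\fc+1$ act by the discriminant of the Sen polynomial. This \emph{standard} structure exists and is unique for every $D$, and it is Colmez's if $\End(D)=E$. Second, we call \emph{lattice} a subrepresentation of $D\boxtimes\bP^1$ that is dual to an admissible representation and has admissible quotient. There is exactly one lattice $\Lambda(D)$, unless $D$ is \emph{exceptional}, i.e.\ an extension of $\cR_E(\chi z^n\varepsilon)$ by $\cR_E(\chi)$ with $n\geq0$. In that case $\Lambda(D)$ denotes any lattice; two choices differ by finite dimensional representations.

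A submodule $D'\subset D$ has \emph{colength} $k$ if $\wedge^2D'=t^k\wedge^2D$. For a family $D$ over $A$, these submodules are parametrized by a projective $A$-scheme $Z=Z_k(D)$, with universal submodule $\cD$. The fibres of $Z$ have dimension at most $1$. We call $D$ \emph{transversal} if $A_{\fp}$ is Cohen--Macaulay of dimension $\geq2$ whenever the fibre at $\fp\in\Spec A$ is not finite.

\begin{theorem}\label{thmA}
Let $A$ be a complete noetherian local $E$-algebra with residue field $E$, and let $D$ be a transversal family over $A$ for which the correspondence is defined (\S~\ref{secLL}). Then $\cD$ extends to a $G$-equivariant sheaf on $\bP^1(\Q_p)$, and $\cD\boxtimes\bP^1$ has a $G$-stable quasi-coherent $\cO_Z$-submodule $\Lambda(\cD)$ with the following properties.

(1) There is a $G$-equivariant isomorphism
\[
\Lambda(D)\otimes_EV_k\xrightarrow{\ \sim\ }H^0(Z,\Lambda(\cD)),
\]
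and $H^j(Z,\Lambda(\cD))=0$ for $j>0$. The same holds for $D\boxtimes\bP^1$ and $\cD\boxtimes\bP^1$.

(2) Let $x\in Z$ be a closed point and $B$ an artinian quotient of $\cO_{Z,x}$. The induced structure on $\cD_B$ is the standard one. If $\cD_x$ is not exceptional, then $\Lambda(\cD)$ is flat at $x$ and $\Lambda(\cD)\otimes B$ is the unique lattice $\Lambda(\cD_B)$. In general, $\Lambda(\cD)\otimes B$ maps onto a lattice of $\cD_B$ with finite dimensional kernel.

The hypotheses hold, for all $p$ and $k$, for the universal deformation with fixed determinant of any absolutely irreducible two dimensional representation of $\Gal_{\Q_p}$.
\end{theorem}

For a single $D$ no hypothesis is needed. After a twist, let $D$ have Sen weights $(0,\alpha)$ with $\alpha\notin\Z_{<0}$. For $0\leq i\leq k$ put
\[
i':=\alpha+k-i,\qquad\lambda_i:=(i'-i)^2-1,\qquad T_i:=(\Lambda(D)\otimes_EV_k)\{\fc=\lambda_i\},
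\]
where $\{-\}$ denotes a generalized eigenspace and $[-]$ an eigenspace. A value occurs twice among the $\lambda_i$ exactly when $\alpha\in\Z$ and it equals $\lambda_i=\lambda_{i'}$ with $\alpha\leq i<i'\leq k$.

\begin{theorem}\label{thmB}
For every such $D$, the representation $\Lambda(D)\otimes_EV_k$ is the direct sum of the distinct $T_i$.

(1) If $\lambda_i$ occurs once, $D$ has a unique submodule $D'$ of weights $(i,i')$, and $T_i\cong\Lambda(D')$.

(2) Suppose $\lambda_i$ occurs twice, $i<i'$, and $D$ is not de Rham. Then $D$ has a unique submodule $D'$ of weights $(i,i')$. It deforms to a submodule $\widetilde D'\subset D\otimes_EE[\epsilon]$ of weights $(i+\epsilon,i'-\epsilon)$, and $T_i\cong\Lambda(\widetilde D')$. If $D'$ is not exceptional, $T_i$ is a non-split self-extension of $T_i[\fc=\lambda_i]\cong\Lambda(D')$.

(3) Suppose $\lambda_i$ occurs twice, $i<i'$, and $D$ is de Rham. Let $\Delta\supset D$ be the module of weights $(0,0)$. There is a non-split exact sequence
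\[
0\ra\Lambda^+\ra T_i\xrightarrow{\ \fc-\lambda_i\ }\Lambda^-\ra0,
\]
where $\Lambda^+$ and $\Lambda^-$ are lattices of $t^i\Delta$ and $t^{i'}\Delta$, for their unique $G$-structures with central character $\delta_Dz^k$ and $\fc=\lambda_i$. The submodules $D'\subset D$ of weights $(i,i')$ form a projective line, and $\Lambda^-\subset\Lambda(D')\subset\Lambda^+$ for every non-exceptional one.

If $D'$ is exceptional, the isomorphisms in (1) and (2) mean that $T_i$ is a lattice of $D'$, resp.\ $\widetilde D'$.
\end{theorem}

\begin{remark}
(1) The main theorem of \cite{Ding} concerns $i=0$, assuming $\End(D)=E$, and \cite[Thm.~3.4]{Ding} treats all $i$ if $\alpha\notin\Z$ or $\alpha\geq k$, outside a pathological case. Translations of principal series were computed by Jena, Lahiri and Strauch \cite{JLS}. Wall-crossing was studied by Ding \cite{DingWall} and Su \cite{Su}.

(2) The idea that a translation is a direct image from a space of modifications is due to Wu \cite{Wu}. He treats translation into and out of the wall, for families of $(\varphi,\Gamma)$-modules completed along integral weights, and for $D\boxtimes\bP^1$ as a module over the Lie algebra. In \cite[\S~1.5]{Wu} he asks for the same two formulas for the family $\pi(D)^*$. For the families in Theorem \ref{thmA}, each formula is the contribution of one connected component of $Z$: that of weights $(0,k)$ if $D$ has residual weights $(0,0)$, and that of weights $(k,k)$ if $D$ has residual weights $(0,k)$.

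(3) Neither transversality nor the exceptional case can be omitted, see \S~\ref{seccomp}. In particular, Example \ref{exc} gives a $D$ with $\End(D)=E$ for which the isomorphism of \cite[Thm.~1.1 (1)]{Ding} holds only up to a one dimensional constituent.

(4) We do not construct the correspondence for arbitrary families. Theorem \ref{thmA} (1) extends to affinoid bases (Remark \ref{affinoid}), but we prove (2) only for complete local ones.
\end{remark}

The $G$-structure of $D$ is encoded by an involution $w_D$ of $D^{\psi=0}$. The following formula extends \cite[Cor.~1.3]{Ding}, which is the case $i=0$, to all submodules of rank $2$.

\begin{corollary}\label{corw}
If $D$ has Sen weights $(0,\alpha)$ and $D'\subset D$ has Sen weights $(i,\alpha+k-i)$ with $0\leq i\leq k$, then
\[
w_{D'}=w_D\circ t^{-k}\prod_{l=i}^{k-1}(\nabla-l)\prod_{l=k-i}^{k-1}(\nabla-\alpha-l).
\]
\end{corollary}

We outline the proof. As in \cite{Ding}, we view $D\otimes_EV_k$ as a $(\varphi,\Gamma)$-module with an endomorphism $\fc$. It is killed by an explicit polynomial $F$ of degree $k+1$. The scheme $Z$ is the zero scheme of a vector field on a smooth Quot scheme, so its dualizing sheaf is trivial, and this leads to $R\Gamma(Z,\cO_Z)=A[\lambda]/F(\lambda)$. If $c_Z$ is the function corresponding to $\lambda$, we show that
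\[
\cD\cong(D\otimes_EV_k\otimes_A\cO_Z)[\fc=c_Z].
\]
Replacing $D$ by $\Lambda(D)$ defines $\Lambda(\cD)$, and a periodic complex computes its cohomology. To identify its fibres, we prove uniqueness statements for $G$-structures and for lattices in arbitrary rank, and use the Artin--Rees lemma.

\subsection*{Notation}
We write $z$ for the inclusion $\Q_p^\times\ra E^\times$, $\varepsilon=z|z|$, and $E[\epsilon]$ for the dual numbers. Let $X$ be the variable of $\cR_E$ and $t=\log(1+X)$. Let $\sigma_a\in\Gamma$ correspond to $a\in\Z_p^\times$, and let $\nabla$ be the derivative of the $\Gamma$-action.

In $\gl_2$ we put $a^+=\diag(1,0)$, $\fh=\diag(1,-1)$, $\fz=\diag(1,1)$. The upper and lower elementary nilpotent matrices are $u^+$ and $u^-$, and $\fc=\fh^2-2\fh+4u^+u^-$. Finally $n^\pm(y)=1+yu^\pm$, $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and $\Ind$ is locally analytic induction from the lower Borel subgroup $B^-$.

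\section{Translations of $(\varphi,\Gamma)$-modules}
We prove the formula of Theorem \ref{thmA} for $D$ itself. The integer $k$ is fixed.

\subsection{Generalities}
Let $A$ be an $E$-algebra, $s,d\in A$, and $P(T)=(T-s/2)^2-d/4$. Let $M$ be an $A[t]$-module without $t$-torsion, with an $A$-linear operator $\nabla$ such that $\nabla t=t(\nabla+1)$ and $P(\nabla)M\subset tM$. The formulas
\[
a^+=\nabla,\qquad u^+=t,\qquad u^-=-t^{-1}P(\nabla),\qquad\fz=s-1
\]
define a $\gl_2$-action with $\fc=d-1$ (cf.\ \cite[\S~3.2.1]{Colm16}). For any $\gl_2$-action with $a^+=\nabla$ and $u^+=t$, the definition of $\fc$ reads
\begin{equation}\label{cas}
4tu^-=\fc+1-(2\nabla-\fz-1)^2 .
\end{equation}

Let $v_0,\dots,v_k$ be the monomial basis of $V_k$, so that $u^+v_j=(k-j)v_{j+1}$, $u^-v_j=jv_{j-1}$ and $wv_j=v_{k-j}$. Write $x\in M\otimes_EV_k$ as $\sum_j\binom kjx_j\otimes v_j$, and put $y_j:=t^jx_j$. On the tensor product, $\fc$ acts by $\fc\otimes1+1\otimes\fc+2\fh\otimes\fh+4u^+\otimes u^-+4u^-\otimes u^+$. Hence the coordinate $y_j$ of $\fc x$ is
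\begin{equation}\label{tri}
\big(d-1+k(k+2)+2(2j-k)(2\nabla-s+1-2j)\big)y_j+4(k-j)y_{j+1}-4jP(\nabla-j+1)y_{j-1}.
\end{equation}
So $\fc$ is given by a tridiagonal matrix $C(\nabla)$, where $C(T)$ has entries in $\Q[s,d,T]$. The rows $j<k$ of the equation $\fc x=\lambda x$ are equivalent to
\begin{equation}\label{qj}
t^jx_j=q_j(\nabla,\lambda)x_0\qquad(0\leq j\leq k)
\end{equation}
for universal polynomials $q_j\in\Q[s,d,T,\lambda]$. Induction on (\ref{tri}) shows that $q_j$ is monic of degree $j$ in $T$. With $\alpha^2=d$, put
\[
\lambda_i:=(\alpha+k-2i)^2-1,\qquad F(\lambda):=\prod_{i=0}^k(\lambda-\lambda_i)\in\Q[d,\lambda].
\]
For $\lambda\in A$, put $P_\lambda(T):=(T-\frac{s+k}2)^2-\frac{\lambda+1}4$ and
\[
M_\lambda:=\{x\in M\mid q_j(\nabla,\lambda)x\in t^jM\text{ for }1\leq j\leq k\}\supset t^kM.
\]
Part (1) of the next lemma is a special case of a theorem of Kostant \cite{Kos}, and (3) is a local form of \cite[Prop.~2.19 (1)]{Ding}.

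\begin{lemma}\label{gen}
(1) $F(\fc)=0$ on $M\otimes_EV_k$.

(2) If $F(\lambda)=0$, then $x\mapsto x_0$ is an isomorphism $(M\otimes_EV_k)[\fc=\lambda]\cong M_\lambda$, and $P_\lambda(\nabla)M_\lambda\subset tM_\lambda$.

(3) Let $A$ be a field and $M=A[t]e_1\oplus A[t]e_2$, with $\nabla e_1=ae_1$, $\nabla e_2=be_2$, $P=(T-a)(T-b)$ and $\alpha=b-a\notin\Z$. Then $M_{\lambda_i}=\langle t^ie_1,t^{k-i}e_2\rangle$, and
\begin{equation}\label{qk}
q_k(T,\lambda_i)=\prod_{l=i}^{k-1}(T-a-l)\prod_{l=k-i}^{k-1}(T-b-l).
\end{equation}
\end{lemma}
\begin{proof}
Start in the situation of (3). Each $A[t]e_j$ is a lowest weight Verma module. Its tensor product with $V_k$ is filtered by Verma modules whose generators have $\nabla$-eigenvalue $a+i$ (resp.\ $b+k-i$), for $0\leq i\leq k$. By (\ref{cas}), $\fc$ acts on these by $\lambda_i$. The $\lambda_i$ are distinct, so the $\lambda_i$-eigenspace is free over $A[t]$ on two vectors of eigenvalues $a+i$ and $b+k-i$. By (\ref{qj}) it embeds in $M$, and its image must be $\langle t^ie_1,t^{k-i}e_2\rangle$.

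For $n\geq k$, the matrix of $\fc$ on the space $\nabla=a+n$ is $C(a+n)$, and its eigenvalues are the $\lambda_i$. Taking for $a,b$ indeterminates gives the polynomial identity $\det(\lambda-C(T))=F(\lambda)$.

Now let $M$ be arbitrary. Cayley--Hamilton gives (1). Given (\ref{qj}), the last row of $\fc x=\lambda x$ is a non-zero rational multiple of $\det(\lambda-C(\nabla))x_0=0$, so it is automatic if $F(\lambda)=0$. This and (\ref{cas}) give (2). Finally, in (3), $q_k(\nabla,\lambda_i)$ kills $M_{\lambda_i}/t^kM$, on which $\nabla$ has $k$ distinct eigenvalues. This gives (\ref{qk}).
\end{proof}
Being a polynomial identity, (\ref{qk}) holds for all $a,b$.

\subsection{A digression on connections}
Let $A$ be noetherian, and let $\bD=A[t]^2$ with $\nabla=t\frac{d}{dt}+\Theta$, $\Theta\in M_2(A[t])$. Let $P$ be the characteristic polynomial of $\Theta(0)$. Let $Q$ be the Quot scheme whose $B$-points are the $B[t]$-submodules $L\subset\bD_B$ with $\bD_B/L$ locally free of rank $k$ over $B$. Such an $L$ is projective over $B[t]$. So $Q$ is smooth of relative dimension $2k$ over $A$, with tangent bundle $\Hom_{B[t]}(L,\bD_B/L)$.

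The map $\nabla:L\ra\bD_B/L$ is $B[t]$-linear, hence is a vector field on $Q$. Let $Z$ be its zero scheme and $\cL$ the universal submodule on $Z$. (Rings of functions on such zero schemes are studied in \cite{CL} and \cite{HR}.)

Let $L\in Z(B)$, and write $\wedge^2L=g(t)\wedge^2\bD_B$ with $g$ monic of degree $k$. Stability under $\nabla$ gives $tg'=kg$, so $g=t^k$ and $L\supset t^k\bD_B$. Thus $Z$ is closed in a Grassmannian of $\bD/t^k$, and is projective over $A$.

We call \emph{exponents} of $L$ the eigenvalues of $\nabla$ on $L/tL$. If $R$ is the characteristic polynomial of $\nabla$ on $\bD_B/L$, the one on $L/tL$ is $P(T)R(T-1)/R(T)$. So the exponents have sum $s+k$, and they are the roots of $P_{c_Z}$ for a unique function $c_Z$ on $Z$. Both $Z$ and $c_Z$ depend only on $(\bD/t^k,\nabla)$.

Suppose for a moment that $A$ is an algebraically closed field, and $P=(T-a)(T-b)$ with $\alpha=b-a\notin\Z_{<0}$. By the normal form of regular singular connections, we may assume
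\begin{equation}\label{nf}
\nabla e_1=ae_1,\qquad\nabla e_2=be_2+\nu t^\alpha e_1,
\end{equation}
where $\nu\in\{0,1\}$, and $\nu=0$ if $\alpha\notin\Z$.

\begin{lemma}\label{fibre}
In this case $c_Z$ induces a bijection from the connected components of $Z$ to the roots of $F$. A simple root corresponds to a reduced point. Multiple roots are double, and occur only if $\alpha\in\{0,\dots,k-1\}$. They correspond to a projective line if $\nu=0$, and to a copy of $\Spec A[\epsilon]$ on which $c_Z$ is non-constant if $\nu=1$.
\end{lemma}
\begin{proof}
If $\alpha\notin\Z$, then $\nabla$ has simple eigenvalues on $\bD/t^k$, and $Z$ consists of the reduced points $\langle t^ie_1,t^{k-i}e_2\rangle$.

Let $\alpha\in\Z_{\geq0}$ and $W=Ae_1\oplus At^{-\alpha}e_2$. The generalized eigenspaces of $\nabla$ on $\bD[1/t]$ are the $t^jW$. So a point of $Z$ over a connected base has the form $\bigoplus_jt^jL_j$, where $(L_j)$ is an increasing filtration of $W$ by $\nabla$-stable subbundles. The conditions are that $L_j=0$ for $j<0$, that $L_j\subset\langle e_1\rangle$ for $j<\alpha$, and that the jumps $i\leq i'$ satisfy $i+i'=\alpha+k$. At closed points $c_Z=\lambda_i$.

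If $i<\alpha$ or $i=i'$, the filtration is unique and $\lambda_i$ is a simple root. Otherwise $\alpha\leq i<i'\leq k$, the root $\lambda_i=\lambda_{i'}$ is double, and the filtration is given by any stable line in $W$. If $\nu=0$, all lines are stable. If $\nu=1$, the universal stable line is spanned by $e_1+\epsilon t^{-\alpha}e_2$, and the exponents are $a+i+\epsilon$ and $a+i'-\epsilon$.
\end{proof}

For general $A$, let $Y\subset\Spec A$ be the closed set over which the fibre of $Z$ is not finite. We call $\bD$ \emph{transversal} if $A_\fp$ is Cohen--Macaulay of dimension $\geq2$ for all $\fp\in Y$.

\begin{proposition}\label{local}
(1) We have $F(c_Z)=0$ and $\cL\subset(\bD\otimes_A\cO_Z)_{c_Z}$. Moreover $q_k(T,c_Z)$ is the characteristic polynomial of $\nabla$ on $\cL/t^k(\bD\otimes_A\cO_Z)$.

(2) Let $A$ be an algebraically closed field, $L\in Z(A)$ and $\lambda=c_Z(L)$. If $L$ is isolated in $Z$, then $\bD_\lambda=L$. Otherwise both exponents of $\bD_\lambda$ equal the smaller exponent of $L$.

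(3) If $\bD$ is transversal, then $\cL=(\bD\otimes_A\cO_Z)_{c_Z}$, and $\lambda\mapsto c_Z$ induces an isomorphism
\[
A[\lambda]/F(\lambda)\xrightarrow{\ \sim\ }R\Gamma(Z,\cO_Z).
\]
\end{proposition}
\begin{proof}
We first show that, for transversal $\bD$, the $2k$ local equations of $Z$ in $Q$ form a regular sequence and $Z$ has no associated point over $Y$. Outside $Y$ the sequence is regular on the fibres, so it is regular, and $Z$ is finite flat there. The local rings of $Q$ at points of $Z$ over $Y$ are Cohen--Macaulay of dimension at least $2+(2k-1)$. By Krull's theorem none of these points is a generic point of $Z$. So all components of $Z$ have codimension $2k$, and the claim follows.

Consider now the universal case: $A$ is the polynomial ring on the coefficients of a matrix $\Theta$ of degree $<k$. By Lemma \ref{fibre}, $Y$ lies in the union of the irreducible hypersurfaces $d=m^2$, $0\leq m<k$, and contains none of them. So $\bD$ is transversal, and all associated points of $Z$ lie in the generic fibre. On the geometric generic fibre, (1) holds by Lemmas \ref{gen} (3) and \ref{fibre}. Thus (1) holds in the universal case, and in general by base change.

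We stay in the universal case. The fibres have dimension $\leq1$, so $H^1(Z,\cO_Z)$ commutes with base change, and it vanishes by Lemma \ref{fibre}. As $Z$ is cut out by a regular section of the tangent bundle, adjunction gives $\omega_{Z/A}\cong\cO_Z$. By Grothendieck duality, the finite $A$-module $H:=H^0(Z,\cO_Z)$ satisfies $R\Hom_A(H,A)\cong H$. Since $A$ is regular, $H$ is projective. At a prime of height $\leq1$, $Z$ is finite flat of degree $k+1$, and $c_Z$ generates the algebra of the fibre by Lemma \ref{fibre}. So $A[\lambda]/F\ra H$ is a map of projective modules which is bijective in codimension one. It is therefore bijective.

For any transversal $\bD$, the sheaf $\cO_Z$ is resolved by the Koszul complex of the vector field. Hence $R\Gamma(Z,\cO_Z)$ is the derived base change of the universal one, which proves the second assertion of (3).

We prove (2). If $L$ is not isolated, then $\bD_\lambda$ contains all members of the component of $L$, so $\bD_\lambda\neq L$. Conversely, suppose $r:=\dim\bD_\lambda/L>0$. The exponents of $\bD_\lambda$ are roots of $P_\lambda$ by Lemma \ref{gen} (2), and their sum is $s+k-r$. So both equal the same root $\rho$, and the other root is $\rho+r$. As $P_\lambda(\nabla)$ kills $\bD_\lambda/t$, the operator $\nabla$ is scalar on $\bD_\lambda/t$. Thus the $t$-adic completion of $\bD_\lambda$ has a basis on which $\nabla=\rho$. Each line in the span of this basis generates, together with $t^r\bD_\lambda$, a point of $Z$ with $c_Z=\lambda$. So $L$ is not isolated.

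Finally, the $q_j(\nabla,c_Z)$ define a map of vector bundles $(\bD\otimes\cO_Z)/\cL\ra\bigoplus_j(\bD/t^j)\otimes\cO_Z$. By (2) it is injective on all fibres outside $Y$. If $\bD$ is transversal, it is thus injective at the associated points of $Z$, hence injective. This completes (3).
\end{proof}

\subsection{Translations in families}
Let $A$ be either an affinoid $E$-algebra, or a complete noetherian local $E$-algebra with residue field $E$ and maximal ideal $\fm$. A \emph{family} $D$ over $A$ is a $(\varphi,\Gamma)$-module of rank $2$ over $\cR_A$. In the second case this means the inverse limit of a compatible system of such modules $D_n$ over $\cR_{A/\fm^n}$, and $\cR_A:=\varprojlim\cR_{A/\fm^n}$. In both cases $D$ is flat over $A$. We take for $P$ its Sen polynomial.

We recall the usual description of submodules (\cite{Ber}; see \cite[App.~A]{Wu} for families). Let $m$ be large and $A':=A\otimes_{\Q_p}\Q_p(\mu_{p^m})$. The module $\bD_k:=D^+_{\mathrm{dif},m}(D)/t^k$ is projective of rank $2$ over $A'[t]/t^k$, and $\sigma_a=\exp(\log(a)\nabla)$ on it for $a\in1+p^m\Z_p$. (In the second case one $m$ serves for all $D_n$, by Hilbert 90.) There is an isomorphism
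\begin{equation}\label{dif}
D/t^kD\cong\bD_k\otimes_{A'}\cR_A/t,
\end{equation}
compatible with $\nabla$ and the $t$-adic filtration, and $\cR_A/t$ is faithfully flat over $A'$. Submodules of colength $k$ correspond to $\Gamma$-stable $A'[t]$-submodules of $\bD_k$ with locally free quotient of rank $k$.

The scheme $Z$ attached to $(\bD_k,\nabla)$ is projective over $A'$, and $\Gamma/(1+p^m\Z_p)$ provides a Galois descent datum. We obtain the $A$-scheme $Z=Z_k(D)$, with its function $c_Z$. Let $\cD\subset D\otimes_A\cO_Z$ be the preimage of the submodule defined by $\cL$ in (\ref{dif}). It is a quasi-coherent sheaf, and $(D\otimes_A\cO_Z)/\cD$ is flat over $\cO_Z$.

For an $A$-module $N$ with an endomorphism $\fc$ such that $F(\fc)=0$, we put
\[
\cE(N):=(N\otimes_A\cO_Z)[\fc=c_Z].
\]

\begin{theorem}\label{thmphi}
Let $D$ be transversal.

(1) The map $x\mapsto x_0$ is an isomorphism $\cE(D\otimes_EV_k)\cong\cD$.

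(2) If $N$ is flat over $A$, there is a functorial isomorphism $N\cong R\Gamma(Z,\cE(N))$, under which $\fc$ corresponds to $c_Z$.

In particular $D\otimes_EV_k\cong R\Gamma(Z,\cD)$.
\end{theorem}
\begin{proof}
As $D/tD$ is flat over $A$, the sheaf $D\otimes_A\cO_Z$ has no $t$-torsion. So (1) follows from Lemma \ref{gen} (2), Proposition \ref{local} (3) and (\ref{dif}).

For (2), write $F(\lambda)-F(\mu)=(\lambda-\mu)F_1(\lambda,\mu)$, and consider the complex in degrees $\geq0$
\begin{equation}\label{per}
N\otimes_A\cO_Z\xrightarrow{\fc-c_Z}N\otimes_A\cO_Z\xrightarrow{F_1(\fc,c_Z)}N\otimes_A\cO_Z\xrightarrow{\fc-c_Z}\cdots.
\end{equation}
By flatness and Proposition \ref{local} (3), each term has cohomology $N[\mu]/F(\mu)$, in degree $0$. Over $A[\fc]$ we have the factorization $F(\mu)=(\mu-\fc)F_1(\fc,\mu)$ into monic polynomials. So on $N[\mu]/F(\mu)$ the kernel of each factor is the image of the other. Hence the hypercohomology of (\ref{per}) is concentrated in degree $0$, where $v\mapsto F_1(\fc,\mu)v$ identifies it with $N$.

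Let $\cH^j$ be the cohomology sheaves of (\ref{per}), so $\cH^0=\cE(N)$. Quasi-coherent sheaves on $Z$ have no cohomology in degrees $>1$. The spectral sequence with terms $H^i(Z,\cH^j)$ therefore degenerates. It gives $H^0(Z,\cH^0)=N$ and $H^1(Z,\cH^0)=0$.
\end{proof}

\begin{corollary}\label{corphi}
Let $A=E$, use the notation of Theorem \ref{thmB}, and put $M_i:=(D\otimes_EV_k)\{\fc=\lambda_i\}$. The submodules of $D$ are as described in that theorem. In case (1), $M_i\cong D'$. In case (2), $M_i\cong\widetilde D'$, with $\fc-\lambda_i$ acting by a non-zero multiple of $\epsilon$. In case (3), the kernel and the image of $\fc-\lambda_i$ on $M_i$ are identified by $x\mapsto x_0$ with $t^i\Delta$ and $t^{i'}\Delta$.
\end{corollary}
\begin{proof}
For $\alpha\in\Z$, $D$ is de Rham if and only if $\nu=0$ in (\ref{nf}). So Lemma \ref{fibre} describes the submodules. Case (1) follows from Lemma \ref{gen} and Proposition \ref{local} (2). In case (2), $Z$ is finite, so $D$ is transversal and Theorem \ref{thmphi} applies.

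In case (3), the kernel has weights $(i,i)$ by Proposition \ref{local} (2), so it is $t^i\Delta$. By \cite[Prop.~2.1]{Ding}, $D\otimes_EV_k$ is a $(\varphi,\Gamma)$-module filtered by the $t^jD$, $0\leq j\leq k$. So $i$ and $i'$ each occur twice among its Sen weights. The weights of $M_j$ are roots of $P_{\lambda_j}$, and distinct $P_\lambda$ have no common root. Hence $M_i$ has weights $(i,i,i',i')$. The image of $\fc-\lambda_i$ is then a submodule of the kernel of weights $(i',i')$, so it is $t^{i'}\Delta$.
\end{proof}

\section{Locally analytic representations of $\GL_2(\Q_p)$}
We now add the $G$-action and identify the fibres of $\cE(\Lambda(D)\otimes_EV_k)$.

\subsection{$\GL_2(\Q_p)$-sheaves and their lattices}
Let $M$ be a $(\varphi,\Gamma)$-module over $\cR_E$ of any rank. A \emph{$G$-structure} on $M$ is an extension of the sheaf $U\mapsto M\boxtimes U$ on $\Z_p$ to a $G$-equivariant sheaf of analytic type on $\bP^1(\Q_p)$ (\cite[\S\S~1.3, 3.1]{Colm16}). We then call $M$ a \emph{$G$-sheaf}. The structure is determined by the action of the centre and the action of $w$ on $M\boxtimes\Z_p^\times=M^{\psi=0}$.

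The Lie algebra acts on the sheaf, with $a^+=\nabla$ and $u^+=t$ on $M$. The centre of $G$ and $\fc$ act through the finite dimensional algebra $\End(M)$, not necessarily by scalars. Kernels and images of morphisms of $G$-sheaves are $G$-sheaves. So is $M\otimes_EV_k$, with sections $(M\boxtimes U)\otimes_EV_k$ (\cite[Prop.~3.1]{Ding}).

The following is a variant of Colmez's uniqueness result \cite[Prop.~3.17]{Colm16}.

\begin{proposition}\label{uniq}
Two $G$-structures on $M$ with the same action of the centre and of $\fc$ are equal.
\end{proposition}
\begin{proof}
The two sheaves agree over $\Q_p$, with the same action of the upper Borel subgroup. Write $g$ and $g'$ for the two actions of $g\in G$, and put $\theta_g:=g^{-1}g'$. This is an automorphism of the sheaf over $\Q_p\cap g^{-1}\Q_p$, and $\theta_{b_1gb_2}=b_2^{-1}\theta_gb_2$ for upper triangular $b_1,b_2$. In particular $\theta:=\theta_w$ commutes with $\Gamma$. By (\ref{cas}) the two actions of $u^-$ agree, so $\theta$ also commutes with $t$.

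By \cite[Thm.~3.1.1]{KPX} and its proof, $M^{\psi=0}$ is finite projective over the Robba ring of $\Gamma$. The sections of the corresponding vector bundle are the spaces $(M^I)^{\psi=0}$, where $M^I$ is the Banach space of sections of $M$ over a closed annulus $I$ near the boundary. As $\theta$ is continuous and commutes with $\Gamma$, it is linear over that ring. So it acts continuously on $(M^I)^{\psi=0}$ for all $I$ close enough to the boundary. Fix such an $I$.

Transport $\theta$ by the isomorphism $M\ra M\boxtimes(1+p^n\Z_p)$, $x\mapsto(1+X)\varphi^n(x)$. The resulting operator $\theta_n$ acts continuously on $M^I$ for every $n$. It commutes with $t$ and $\nabla+p^{-n}t$, hence with $\nabla$. Choose $n$ so large that $\sigma_a=\exp(\log(a)\nabla)$ on $M^I$ for $a\in1+p^n\Z_p$. Then $\theta_n$ commutes with these $\sigma_a$ on $M^I$, and on $M$ by analytic continuation and density. In other words, near the point $1$, $\theta$ commutes with the homotheties of centre $1$ and ratio $a\in1+p^n\Z_p$.

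We have $n^-(1)=b_1wb_2$, where $b_2$ is the translation by $1$. So near $0$, $\theta_{n^-(1)}$ commutes with $\diag(a,1)$, which means $\theta_{n^-(a)}=\theta_{n^-(1)}$. It follows that $\theta_{n^-(a-1)}=1$ near $0$. Take $a\neq1$ and write $n^-(a-1)$ in the form $b_1wb_2$. We find that $\theta=1$ near $1$, hence on $\Z_p^\times$ by $\Gamma$-equivariance.
\end{proof}

A \emph{lattice} of a $G$-sheaf $M$ is a subspace $\Lambda$ fitting in an exact sequence
\[
0\ra\Lambda\ra M\boxtimes\bP^1\ra\Pi\ra0
\]
of continuous $G$-maps, where $\Pi$ is an admissible locally analytic representation and $\Lambda$ is the strong dual of one. It is \emph{rigid} if $\Lambda$ has no non-zero finite dimensional quotient and $\Pi$ has no non-zero finite dimensional subrepresentation. Rigidity is preserved by $\otimes_EV_k$ and by passing to direct summands. The next lemma is a general form of \cite[Lem.~3.21]{Colm18}, which plays the same role in \cite{Ding}.

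\begin{lemma}\label{fin}
Let $\Lambda$ be a lattice of a $G$-sheaf, and $\Pi$ the quotient by a lattice of a second $G$-sheaf. Every continuous $G$-map $u:\Lambda\ra\Pi$ has finite dimensional image.
\end{lemma}
\begin{proof}
For $x\in\Lambda$ and $y\in\Pi^*$, put $f_{x,y}(g):=\langle gu(x),y\rangle$. As $\Lambda$ is Fr\'echet, $u$ factors continuously through the Banach space of analytic vectors for some compact open subgroup. So for some $h$, the functions $r\mapsto f_{x,y}(n^\pm(r))$ are given by power series on $p^h\Z_p$, with bounded Gauss norms when $x,y$ vary in bounded sets. Conjugating by powers of $\diag(p,1)$ gives the same for every $h\in\Z$.

Thus $\Phi(r_1,r_2,r_3):=f_{x,y}(n^+(r_1)n^-(r_2)n^+(r_3))$ is entire in each variable, uniformly when the other two vary in $\Z_p$. For every $R>0$, its Mahler coefficient of index $(j_1,j_2,j_3)$ is therefore $O(R^{-\max j_l})$. The Mahler series is then an entire function of three variables. Arguing one variable at a time, we see that it equals $\Phi$ on $\Q_p^3$.

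For $r_2\neq0$, the $r_l$ are coordinates on the big cell of $\SL_2$. So $f_{x,y}$ extends to a rigid analytic function on the big cell, and likewise on its translate by a Weyl element. The extensions agree on the $\Q_p$-points of the connected intersection, so they glue to a rigid analytic function $f$ on $\SL_2$.

Write $f=\sum f_n$, with $f_n$ a polynomial of degree $\leq n$ in the matrix entries and $\|f_n\|^{1/n}\ra0$, for the norm defined by $\cO_E[\SL_2]$. On polynomials of degree $\leq n$, the operator $\fc$ is integral and semisimple, with eigenvalues $j(j+2)$, $0\leq j\leq n$. Its eigenprojectors have denominators dividing $\prod_{l\leq n,\,l\neq j}(j-l)(j+l+2)$, whose valuation is $O(n)$ uniformly in $j$. Hence $f$ is the convergent sum of its eigencomponents, which are polynomials. A fixed non-zero polynomial in $\fc$ kills all the $f_{x,y}$. So they lie in a fixed finite dimensional space of polynomial functions.

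Consequently $u(\Lambda)$ is, as a representation of $\SL_2(\Q_p)$, a sum of copies of finitely many $V_j$. Each $(\Pi\otimes_EV_j^*)^{\SL_2(\Q_p)}$ is an admissible representation of $G/\SL_2(\Q_p)$. The centre has open image in this group and acts through a finite dimensional algebra, so this space is finite dimensional.
\end{proof}

\begin{lemma}\label{latt}
(1) The intersection of two lattices of $M$ has finite codimension in each. A rigid lattice is the only lattice.

(2) Let $u:M_1\ra M_2$ be a morphism of $G$-sheaves with lattices $\Lambda_1$, $\Lambda_2$. Then $\Lambda_1\cap\ker u$ is a lattice of $\ker u$, and $u(\Lambda_1)$ is a lattice of $\Ima u$.

(3) Let $M$ be a successive extension of $G$-sheaves $M_j$ which have lattices. Any lattice of $M$ induces lattices of the $M_j$. It is rigid if these are rigid.
\end{lemma}
\begin{proof}
For (1), apply Lemma \ref{fin} to the map from each lattice to the quotient by the other.

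In (2), $\Lambda_2+u(\Lambda_1)$ is a lattice by Lemma \ref{fin}, so we may assume $u(\Lambda_1)\subset\Lambda_2$. The map $\Lambda_1\ra\Lambda_2$ is continuous by the closed graph theorem. We use that admissible representations form an abelian category in which all maps are strict with closed image \cite{ST}. Thus the kernel, image and cokernel of $\Lambda_1\ra\Lambda_2$ are duals of admissible representations. Let $\Pi_1,\Pi_2$ be the quotients, and let $\Pi'$ be the image of $(\ker u)\boxtimes\bP^1$ in $\Pi_1$. The two quotients to be considered are $\Pi'$ and $\Pi_1/\Pi'$, so it suffices to show that $\Pi'$ is closed.

By the snake lemma, $\Pi'$ is the kernel of the connecting map $\ker(\Pi_1\ra\Pi_2)\ra\Lambda_2/u(\Lambda_1)$. To see that this map is continuous, we test it on a Banach space mapping continuously to the source. Since Banach spaces over $E$ are orthonormalizable and $M_1\boxtimes\bP^1$ is an LF-space, this map lifts continuously to $M_1\boxtimes\bP^1$. Its composite with $u$ has values in $\Lambda_2$, and is continuous into $\Lambda_2$ by the closed graph theorem. This proves (2), and (3) follows by induction.
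\end{proof}

\subsection{The $p$-adic local Langlands correspondence}\label{secLL}
Let $B$ be a finite dimensional $E$-algebra and $D$ a $(\varphi,\Gamma)$-module of rank $2$ over $\cR_B$. A $G$-structure on $D$ is \emph{standard} if the centre acts by $\delta_D$ and $\fc=d-1$. By Proposition \ref{uniq} there is at most one. Hence it commutes with all automorphisms of $D$, and so with $\End(D)$, which they span. In particular it is $B$-linear.

For any $G$-structure with central character $\delta_D$, (\ref{cas}) shows that $\fc-d+1$ maps $D$ into $tD$. So the structure is standard if $\Hom(D,tD)=0$. Suppose $B=E$ and $\Hom(D,tD)\neq0$. An endomorphism with image in $tD$ is nilpotent, since $\bigcap_nt^nD=0$. Considering its kernel and image, we see that
\begin{equation}\label{path}
D\text{ is an extension of }t^n\cR_E(\chi)\text{ by }\cR_E(\chi)\text{ for some }n\geq1.
\end{equation}

We use the following known results. All are compatible with twisting by characters.

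\begin{itemize}
\item[(a)] (\cite[Prop.~4.12]{Colm16}) For each character $\delta$, $\cR_E$ has a $G$-structure with central character $\delta$. It has a lattice $\Ind(\delta\otimes1)^*\otimes\delta\circ\det$, with quotient $\Ind(\varepsilon^{-1}\otimes\delta\varepsilon)$.

\item[(b)] (\cite[Thms.~0.1, 6.8]{Colm16}) An indecomposable $D$ of rank $2$ over $\cR_E$ has a $G$-structure with central character $\delta_D$, and a lattice $\pi(D)^*\otimes\delta_D\circ\det$ with quotient $\pi(D)$. If $D$ is an extension of two modules of rank one, this $G$-sheaf is an extension of the corresponding sheaves of (a).

\item[(c)] Let $V$ be an absolutely irreducible two dimensional representation of $\Gal_{\Q_p}$. Every artinian deformation $V_B$ with the same determinant comes, via Colmez's functor, from an admissible unitary Banach representation $\Pi(V_B)$ (\cite{Pas} for $p\geq5$, \cite[\S~1]{PT} for all $p$). Hence $D_{\rig}(V_B)$ has a $G$-structure with the expected central character, and a lattice with quotient $\Pi(V_B)^{\an}$ (\cite[Ch.~V]{Colm10}, \cite{CD}). Moreover $\Pi(V)$ is irreducible and infinite dimensional, and $\Pi(V)^{\an}$ has finite length (\cite[Cor.~0.4]{Colm18}).
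\end{itemize}

The structures in (c) are standard, since $\Hom(D,tD)=0$ by d\'evissage. For decomposable $D$, the direct sum of the sheaves in (a) with central character $\delta_D$ is standard, by (\ref{cas}).

\begin{lemma}\label{rigid}
Let $D$ be of rank $2$ over $\cR_E$, with a standard structure and a lattice. The lattice and its quotient have finite length. If $D$ is not exceptional, the lattice is rigid.
\end{lemma}
\begin{proof}
If $D$ is a twist of $D_{\rig}(V)$ with $V$ absolutely irreducible, this follows from (b), (c) and Lemma \ref{latt} (1). This covers all irreducible $D$.

Otherwise the $G$-sheaf $D$ is an extension of $\cR_E(\chi_2)$ by $\cR_E(\chi_1)$, with the structures of (a). Indeed, this is clear if $D$ is split, and follows from (b) if $\Hom(D,tD)=0$. In the case (\ref{path}), the nilpotent endomorphism commutes with $G$, and we apply Proposition \ref{uniq} to its kernel and image. Finite length now follows from Lemma \ref{latt}.

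The representation $\Ind(\eta_1\otimes\eta_2)$ has a non-zero finite dimensional subrepresentation only if $\eta_1/\eta_2=z^n$ with $n\geq0$. So both rank one lattices are rigid unless $\chi_1/\chi_2=(z^n\varepsilon)^{\pm1}$ with $n\geq0$. By Lemma \ref{latt} (3), it remains to treat a non-split extension $D$ of $\cR_E$ by $\cR_E(z^n\varepsilon)$.

Such a $D$ is semistable of weights $(0,n+1)$. Its Frobenius slopes differ by $1$, and its Hodge line is not $(\varphi,N)$-stable. If $n\geq1$, a twist of this filtered module is weakly admissible and irreducible, so we are in the first case. If $n=0$, this applies to the submodule $D'$ of weights $(0,2)$. By Corollary \ref{corphi}, $tD$ is a direct summand of $D'\otimes_EV_1$, and the induced structure is standard. So its lattice is rigid.
\end{proof}

Let $D$ be a family over a complete local $A$. We say that \emph{the correspondence is defined} for $D$ if each $D_n$ has a standard structure and is given an $A$-stable lattice $\Lambda_n$, such that $\Lambda_{n+1}$ maps onto $\Lambda_n$ and the quotient $\Pi_n$ is flat over $A/\fm^n$. We put
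\[
D\boxtimes U:=\varprojlim D_n\boxtimes U,\qquad\Lambda(D):=\varprojlim\Lambda_n.
\]
These modules and $(D\boxtimes\bP^1)/\Lambda(D)$ are flat over $A$, being limits of surjective systems of flat $A/\fm^n$-modules. If $B$ is an $A$-algebra of finite length, a presentation of $B$ over $A/\fm^n$ shows that $\Lambda(D)\otimes_AB$ is a lattice of $D_B$.

\begin{proposition}\label{univ}
Let $V$ be as in (c), and let $D$ be the family attached to its universal deformation with fixed determinant. Then the correspondence is defined for $D$, and $D$ is transversal for every $k$.
\end{proposition}
\begin{proof}
The lattices $\Lambda_n$ of (c) are rigid by Lemmas \ref{rigid} and \ref{latt} (3). Being unique, they are $A$-stable, and $\Lambda_{n+1}$ maps onto $\Lambda_n$ by Lemma \ref{latt} (2). The surjection $\mathrm{gr}(A/\fm^n)\otimes_E\Pi_1\ra\mathrm{gr}\,\Pi_n$ is bijective, as both sides have the same length. So $\Pi_n$ is flat.

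Since $\Hom(V,V(1))=0$, the ring $A$ is regular of dimension $3$. Suppose $Y\neq\emptyset$. After a twist, $V$ has weights $(0,m)$ with $m\in\Z_{\geq0}$. Let $\fp\in Y$. By Lemma \ref{fibre}, the Sen polynomial over $A/\fp$ is $T(T-m)$. The obstruction $\nu$ to diagonalizing the connection (the Sen operator itself if $m=0$) vanishes generically, hence over $A/\fp$. So all artinian quotients of $A/\fp$ give de Rham deformations of weights $(0,m)$, of the same inertial type as $V$.

By \cite[Thm.~3.3.4]{Kis}, the space of framed deformations of this type has dimension $5$ if $m>0$, and $4$ if $m=0$. Removing the three framing variables and the unramified twist gives $\dim A/\fp\leq1$. Hence $\dim A_\fp\geq2$.
\end{proof}

\subsection{Change of weights}

\begin{proof}[Proof of Theorem \ref{thmA}]
The operator $F(\fc)$ kills $D\otimes_EV_k$, hence the whole sheaf on $\bP^1(\Q_p)$. Define
\[
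\cD\boxtimes U:=\cE\big((D\boxtimes U)\otimes_EV_k\big),\qquad N:=\Lambda(D)\otimes_EV_k,\qquad\Lambda(\cD):=\cE(N).
\]
Since $G$ commutes with $\fc$, this is a $G$-equivariant sheaf with a $G$-stable submodule of its global sections. Theorem \ref{thmphi} shows that $\cD\boxtimes\Z_p=\cD$, and gives (1). As $w$ exchanges $v_0$ and $v_k$, (\ref{qj}) gives
\begin{equation}\label{w}
w_{\cD}=w_D\circ t^{-k}q_k(\nabla,c_Z).
\end{equation}

We prove (2). In order to use the Artin--Rees lemma, we first express $N$ in terms of finite $A$-modules. By Lemmas \ref{rigid} and \ref{latt}, the $\Lambda_n$ have finite length. So do their tensor products with $V_k$, as we now check. For trianguline $D_1$, they are filtered by subquotients of duals of principal series and finite dimensional representations. For irreducible $D_1$, use Corollary \ref{corphi} and Lemma \ref{latt}. In cases (1) and (2), the summands are filtered by lattices of irreducible modules of rank $2$. In case (3), they are filtered by lattices of $t^i\Delta$ and $t^{i'}\Delta$. By Proposition \ref{uniq}, these agree up to twist and finite dimensional pieces with the duals of Colmez's representations $\pi(\Delta,\pm(i'-i))$, which have finite length (\cite[Thm.~0.6, \S~3.3]{Colm18}).

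Let $\cA_n$ be the abelian category of closed subquotients of finite sums of copies of $N_n:=N/\fm^n$, and let $\cA=\bigcup\cA_n$. It has finitely many simple objects $\sigma$. Their endomorphism algebras are finite dimensional \cite{DS}, so after enlarging $E$ we have $\End(\sigma)=E$. By \cite[Prop.~2.14]{Del}, $\sigma$ has a projective cover $P_{\sigma,n}$ in $\cA_n$, and these form a surjective inverse system. The functor $\omega_\sigma:=\varinjlim\Hom(P_{\sigma,n},-)$ is exact on $\cA$, and $\dim\omega_\sigma(W)$ is the multiplicity $[W:\sigma]$. Choose compatible linear sections $\sigma\ra P_{\sigma,n}$. They give a functorial linear map
\[
\bigoplus_\sigma\omega_\sigma(W)\otimes_E\sigma\longrightarrow W .
\]
It is bijective for simple $W$, hence for all $W\in\cA$.

The $A$-module $N_\sigma:=\varprojlim\omega_\sigma(N_n)$ is finite free, by Nakayama's lemma and a count of lengths. It carries an action of $\fc$. Put $\widehat\sigma:=\varprojlim(A/\fm^n\otimes_E\sigma)$, a flat $A$-module. Forgetting the $G$-action, we obtain
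\begin{equation}\label{dec}
N\cong\bigoplus_\sigma N_\sigma\otimes_A\widehat\sigma,\qquad\Lambda(\cD)\cong\bigoplus_\sigma\cE(N_\sigma)\otimes_A\widehat\sigma .
\end{equation}

Let $\cO:=\cO_{Z,x}$, let $B$ be an artinian quotient, and let $B':=\cO/\fm_x^n$ with $n$ large. Apply the Artin--Rees lemma to $\fc-c_Z$ on the $N_\sigma\otimes_A\cO$, and to the map given by the $q_j(\nabla,c_Z)$ on $\bD_k\otimes_A\cO$. We find that the image of
\[
(D_{B'}\otimes_EV_k)[\fc=c_Z]\longrightarrow D_B\otimes_EV_k
\]
is $\cD_B$, and that the image $\Lambda_B$ of $(N\otimes_AB')[\fc=c_Z]$ in $N\otimes_AB$ equals the image of $\Lambda(\cD)\otimes B$. The displayed map is a morphism of $G$-sheaves. So $\cD_B$ is a $G$-sheaf. It is standard, since the centre acts by $\delta_Dz^k$ and $\fc$ by $c_Z$. By Lemma \ref{latt} (2), applied twice, $\Lambda_B$ is a lattice of $\cD_B$.

By Lemma \ref{latt} (3), $\Lambda_B$ is a successive extension of $\ell(B)$ lattices of $\cD_x$, where $\ell$ denotes the length. Let $\sigma$ be infinite dimensional, or arbitrary if $\cD_x$ is not exceptional. By Lemmas \ref{latt} (1) and \ref{rigid}, all lattices of $\cD_x$ contain $\sigma$ with the same multiplicity. Therefore $[\Lambda_B:\sigma]=\ell(B)[\Lambda_{k(x)}:\sigma]$.

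Now $\omega_\sigma(\Lambda_B)$ is the image of $\cE(N_\sigma)_x$ in $N_\sigma\otimes_AB$. So the finite $\cO$-module $Q_\sigma:=(N_\sigma\otimes_A\cO)/\cE(N_\sigma)_x$ satisfies $\ell(Q_\sigma\otimes B)=\ell(B)\,\ell(Q_\sigma\otimes k(x))$ for all $B$. Hence $Q_\sigma$ is free, and $\cE(N_\sigma)_x$ is a direct summand of $N_\sigma\otimes_A\cO$.

If $\cD_x$ is not exceptional, (\ref{dec}) now shows that $\Lambda(\cD)$ is flat at $x$ and that $\Lambda(\cD)\otimes B\cong\Lambda_B$. This lattice is rigid, hence unique. In general, only the finite dimensional $\sigma$ contribute to the kernel of $\Lambda(\cD)\otimes B\ra\Lambda_B$, so the kernel is finite dimensional. This proves (2). The last assertion of the theorem is Proposition \ref{univ}.
\end{proof}

We turn to a single, arbitrary $D$. For $D'\subset D$ of colength $k$, corresponding to $L\subset\bD$, let $q_{D',D}$ be the characteristic polynomial of $\nabla$ on $L/t^k\bD$. By Proposition \ref{local} (1) and (\ref{qk}), the next statement contains Corollary \ref{corw}.

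\begin{proposition}\label{all}
Every $D$ of rank $2$ over $\cR_E$ has a standard structure and a lattice. For every $D'\subset D$ of colength $k$, we have $w_{D'}=w_D\circ t^{-k}q_{D',D}(\nabla)$.
\end{proposition}
\begin{proof}
Let $D''\subset D'\subset D$ have successive colengths $l$ and $k$. Multiplicativity of characteristic polynomials gives $q_{D'',D}(T)=q_{D',D}(T-l)\,q_{D'',D'}(T)$, that is,
\[
t^{-k-l}q_{D'',D}(\nabla)=t^{-k}q_{D',D}(\nabla)\circ t^{-l}q_{D'',D'}(\nabla).
\]
So the formulas for $D'\subset D$ and $D''\subset D$ imply the one for $D''\subset D'$. All assertions are invariant under twisting, in particular under $D\mapsto t^nD$. It therefore suffices to find one $D^\circ$ with $D^\circ[1/t]=D[1/t]$ such that every $D'\subset D^\circ$ of rank $2$ has a standard structure and a lattice, and satisfies the formula relative to $D^\circ$. By Theorem \ref{thmA} and (\ref{w}), this holds if $D^\circ$ is the closed fibre of a family satisfying the hypotheses of that theorem for all $k$.

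Suppose no twist of $D$ is de Rham. Then all $Z_k(D^\circ)$ are finite and we can take $A=E$. So we only need a standard structure and a lattice on $D^\circ$. If $D$ is split or $\Hom(D,tD)=0$, take $D^\circ=D$ and use (a) or (b). Otherwise $D$ is a non-split extension as in (\ref{path}). The torsion module $t^{-n}\cR_E/\cR_E$ has no cohomology, so $H^1(\cR_E)\cong H^1(t^{-n}\cR_E)$. Thus $D$ lies in a non-split self-extension $D^\circ$ of $\cR_E(\chi)$, and $\Hom(D^\circ,tD^\circ)=0$.

Suppose $D$ is de Rham, and its Deligne--Fontaine module has finitely many stable lines. Choose a Hodge line different from these, and weights far enough apart. A twist of the resulting filtered module is weakly admissible and irreducible. It gives $D^\circ$ by \cite[Thm.~A]{Ber}, and Proposition \ref{univ} applies.

In the remaining case we may take $D^\circ=\cR_E\oplus\cR_E$, after a twist. Up to $\GL_2(E)$, which commutes with $G$, we have $D'=t^i\cR_E\oplus t^{i'}\cR_E$ with $i\leq i'$. We apply Corollary \ref{corphi} to $D^\circ$. If $i=i'$, then $D'\cong M_i$. Otherwise $D'$ is the sum of the kernel of $\fc-\lambda_i$ on the first factor of $M_i$ and of its image on the second. In both cases $D'$ is a $G$-subsheaf of $(D^\circ\otimes_EV_k)[\fc=\lambda_i]$. So it is standard, it has a lattice by Lemma \ref{latt} (2), and the formula follows from (\ref{qj}).
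\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{gen} (1), the $G$-sheaf $D\otimes_EV_k$ is the direct sum of the distinct $M_i$, and $T_i$ is a lattice of $M_i$. In cases (1) and (2), Corollary \ref{corphi} identifies $M_i$ with $D'$, resp.\ $\widetilde D'$. The induced structure is standard, so $T_i$ is a lattice for the standard structure. If $D'$ is not exceptional, it is the unique one.

In cases (2) and (3), Lemma \ref{latt} (2) shows that the kernel and the image of $\fc-\lambda_i$ on $T_i$ are lattices of its kernel and image on $M_i$. This gives the exact sequences. They do not split, because $\fc$ is scalar on the two ends and not on $T_i$. (A lattice of a non-zero $G$-sheaf is non-zero, since $\cR_E$ is not of compact type.)

In case (3), Proposition \ref{all} and (\ref{qj}) show that $t^{i'}\Delta\subset D'\subset t^i\Delta$ are inclusions of $G$-sheaves. If $D'$ is not exceptional, Lemma \ref{fin} and the rigidity of $\Lambda(D')$ give $\Lambda^-\subset\Lambda(D')\subset\Lambda^+$.
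\end{proof}

\subsection{Some complements}\label{seccomp}
We first discuss transversality. Let $A=E$, $k=1$, and let $D$ be de Rham of weights $(0,0)$. Then $Z$ is a projective line and $H^0(Z,\cD)=tD$ has rank $2$, whereas $D\otimes_EV_1$ has rank $4$. So the formula fails for this family.

It remains true after derived base change. For $D$ as in Theorem \ref{thmA} and any $A$-algebra $B$, the projection formula gives
\[
(\Lambda(D)\otimes_AB)\otimes_EV_k\cong R\Gamma(Z,\Lambda(\cD)\otimes_A^LB).
\]
As $Z$ has cohomological dimension $\leq1$, we get an exact sequence of representations of $G$:
\[
0\ra H^1\big(Z,\Tor_1^A(\Lambda(\cD),B)\big)\ra(\Lambda(D)\otimes_AB)\otimes_EV_k\ra H^0\big(Z,\Lambda(\cD)\otimes_AB\big)\ra0 .
\]
This applies to every deformation with fixed determinant of an absolutely irreducible Galois representation, transversal or not.

\begin{remark}\label{affinoid}
Let $D$ be a transversal family over an affinoid algebra $A$. Suppose it extends to an $A$-linear sheaf on $\bP^1(\Q_p)$ with compatible actions of $G$ and $\gl_2$, inducing on $D$ the action of \S~2.1. Theorem \ref{thmA} (1) and (\ref{w}) use only Theorem \ref{thmphi}. So they hold for $D\boxtimes\bP^1$, and (1) holds for any $A$-flat submodule $\Lambda(D)$ stable under $G$ and $\gl_2$.
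\end{remark}

Finally we show that the exceptional case is really different.

\begin{example}\label{exc}
Let $D$ be the non-split extension of $\cR_E(|z|)$ by $\cR_E$. It has weights $(0,0)$, it is not de Rham, and $\End(D)=E$. Its submodule $D'$ of weights $(0,1)$ is a non-split extension of $\cR_E(\varepsilon)$ by $\cR_E$, and $\delta_{D'}=1$. Put $T:=\Lambda(D)\otimes_EV_1$. We claim that the trivial representation occurs twice in $T[\fc=0]$, and once in $\pi(D')^*$.

Both $\fc T\subset T[\fc=0]$ are lattices of $D'$. Suppose they are equal. Since $T$ is rigid, this lattice is then rigid. By (a), (b) and Lemma \ref{fin}, its quotient is an extension of $\Ind(1\otimes1)$ by the irreducible representation $\Ind(\varepsilon^{-1}\otimes\varepsilon)$. The character $\varepsilon^{-1}\otimes\varepsilon$ is neither trivial nor a root, so $H^1(B^-,\varepsilon^{-1}\otimes\varepsilon)=0$. By Frobenius reciprocity, the constants in $\Ind(1\otimes1)$ then lift to this extension, contradicting rigidity. So $\fc T\neq T[\fc=0]$.

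By (a) and (b), $T$ has the same constituents as the dual of the sum of
\[
\Ind(1\otimes1),\quad\Ind(z^{-1}\otimes z),\quad\Ind(|z|^{-1}\otimes|z|),\quad\Ind(\varepsilon^{-1}\otimes\varepsilon).
\]
Its only finite dimensional constituents are two copies of $1$. Hence $[\fc T:1]+[T[\fc=0]:1]=2$. The first number is smaller than the second, since $\fc T$ is proper of finite codimension in $T[\fc=0]$. So $[T[\fc=0]:1]=2$.

On the other hand, (a) shows that a lattice of $D'$ and its quotient together contain $1$ twice. By (b) these can be taken to be $\pi(D')^*$ and $\pi(D')$, so each contains it once.
\end{example}

\end{document}
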